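\documentclass[pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\Av{\operatorname{Av}}
\newcommand\tO{\widetilde O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cD{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\stmt[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{All correlations in quadratic time, and sampling with few bits, in the two-dimensional Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfaffian methods give the partition function, selected correlations, and equilibrium configurations of a two-dimensional Ising model with $N$ spins in $O(N^{3/2})$ arithmetic operations, or $O(N^{\omega/2})$ with fast matrix multiplication. Their accuracy has been guaranteed by using exact arithmetic, which costs a further factor of $N$. It is shown here that the precision needed is controlled by the free energy gained on inserting frustration defects. At any fixed temperature, and up to logarithms, the extra factor falls to $N^{1/2}$ for arbitrary bounded couplings and to $N^{1/4}$ for the Gaussian and bimodal spin glasses. It disappears for ferromagnets and on the Nishimori line. The spin glass can thus be sampled to any inverse polynomial accuracy in $N^{11/8+o(1)}$ bit operations. A second, deterministic algorithm finds all $N^2$ spin correlations in $O(N^2)$ arithmetic operations. For free boundaries and arbitrary bounded couplings its bit cost is also quadratic up to logarithms, matching the size of the output.
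\end{abstract}
\maketitle

\section{Introduction}

The dimer solutions of Kasteleyn \cite{Kasteleyn} and Fisher \cite{Fisher} express the partition function of a two-dimensional Ising model through Pfaffians, whatever the couplings may be. This has made them a standard tool for spin glasses \cite{SaulKardar,GLV}. With nested dissection \cite{LRT}, a sample of $N$ spins needs $O(N^{3/2})$ arithmetic operations, and an equilibrium configuration can be drawn at the same cost \cite{Wilson,TM09}. Thomas and Middleton \cite{TM13}, adapting the FIND method \cite{FIND}, organized these calculations as sweeps through a tree of rectangles. Their sweeps also yield the correlations between the corners of each rectangle.

Fast matrix multiplication, with exponent $\omega$, lowers the operation count for counting and sampling dimer coverings to $O(N^{\omega/2})$ \cite{MuchaSankowski,Yuster}. The exponent is now known to be at most $9/4$ \cite{omega}. Curticapean and Wang \cite{CW} have shown that $\omega/2$ cannot be improved for algebraic circuits that count weighted planar dimer coverings.

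Two limitations remain. The first is that these operations act on long numbers. The best general guarantee that we know of comes from exact arithmetic and costs about $N^{1+\omega/2}$ bit operations \cite{Yuster,CW}. In practice the word length is chosen by trial. It is observed to grow with system size and with inverse temperature \cite{TM09,TM13,Liu}, but no error bound accompanies the choice. The second limitation is that the corner correlations are only $O(N)$ of the $N^2$ pair correlations, all of which enter the spin glass susceptibility. Evaluating a separate Pfaffian for each pair \cite{MPW} takes $O(N^{2+\omega/2})$ operations. Averaging over sampled configurations has a cost that grows as a power of the inverse error.

This paper addresses both limitations. We give algorithms for the partition function, correlations, and sampling whose word length is set by a defect free energy $\Lambda$. Bounds on $\Lambda$ then lower the exponent of the bit cost from $17/8$ to $13/8$ for arbitrary bounded couplings, to $11/8$ for the spin glass, and to $9/8$ for ferromagnets and on the Nishimori line. The answers have a prescribed error $\eps$, and the cost is nearly linear in $\ln(1/\eps)$. We also compute all pair correlations with a constant number of operations per pair. This uses a sweep over \emph{pairs} of rectangles, with a precision that decreases as the rectangles shrink. All results are proved bounds; no implementation or measured timings are reported.

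\section{Ising model, defects, \& Pfaffians}

In this section we define the model and the defect free energy, and state the two results. We then derive the inequality on which both depend.

\subsection{Walls and geometric dissection}

The Hamiltonian is $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j$ on an $L\times L$ torus, with $N=L^2$ and $L\ge3$. Each bond crosses one edge $e$ of the dual lattice, whose vertices are the plaquettes. Set $w_e=e^{-2\beta J_e}$ and $\kappa=\beta\max_e|J_e|$. We assume that $\beta J_e$ can be read to as many bits as are requested. Free boundaries are the special case in which $J_e=0$ along one horizontal and one vertical dual loop.

Draw the plaquettes as an $L\times L$ array $A_0$. The set $W_*$ of edges joining opposite sides of the array consists of two families of $L$ wrapping edges. For a set $D$ of edges, let $w(D)=\prod_{e\in D}w_e$. Let $\partial D$ be its set of \emph{defects}, the plaquettes met by an odd number of edges of $D$. Call $D$ a \emph{wall} if it has no defects and has an even number of edges in each wrapping family. Walls correspond to spin configurations up to a global flip. The partition function is $2e^{\beta\sum_eJ_e}Z$, where
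\begin{equation}
Z=\sum_{D\ \mathrm{wall}}w(D).
\end{equation}

Starting from $A_0$, divide each rectangle into at most four children by halving, as evenly as possible, each side longer than 1. Level $k$ of this tree has at most $4^k$ rectangles, with sides at most $\ell_k=\lceil L/2^k\rceil\le2L/2^k$. The last level, $k=\lceil\log_2L\rceil$, consists of single plaquettes. Let $\cE(A)$ be the set of nonwrapping edges with both ends in $A$. The other edges touching $A$ are its \emph{border edges}. The separator $W(A)\subseteq\cE(A)$ consists of the edges joining different children of $A$.

For a set $X$ of plaquettes, define
\begin{equation}
Z_A(X)=\sum_{\substack{D\subseteq\cE(A)\\ \partial D=X}}w(D),\qquad
Z_*(X)=\sum_{\partial D=X}w(D),
\end{equation}
and write $Z_A=Z_A(\emptyset)$. The \emph{defect free energy} $\Lambda\ge0$ is the least number such that
\begin{equation}\label{eq:Lambda}
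\frac{Z_A(X)}{Z_A}\le e^{\Lambda(1+|X|)},\qquad
\frac{Z_*(X)}{Z}\le e^{\Lambda(1+|X|)}
\end{equation}
for every $X$ and every rectangle of the tree. We also need $\Delta=\ln[Z_*(\emptyset)/Z]\le\Lambda$, which compares the four periodic and antiperiodic boundary conditions with the periodic one. For free boundaries $\Delta=\ln4$, since adding either loop of zero couplings to $D$, modulo 2, leaves its weight unchanged.

\subsection{Results}

From here on, $\omega\le3$ is any fixed number larger than the matrix multiplication exponent. The notation $\tO$ hides powers of the logarithms of $N$ and of the word length, and $0<\eps<1$.

\stmt{Theorem 1} \emph{Given a number $\lambda\ge\Lambda$, put $\nu=\lambda+\kappa+\ln(N/\eps)$. Each of the following can be found by a randomized algorithm in $\tO(N^{\omega/2}\nu)$ bit operations:}
\begin{enumerate}
\item[(a)] \emph{$Z$, with relative error at most $\eps$;}
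\item[(b)] \emph{$\langle s_is_j\rangle$ for one fixed $i$ and every $j$, and for all pairs of corners of each rectangle, with absolute error at most $\eps$;}
\item[(c)] \emph{a configuration whose law is within total variation distance $\eps$ of the Boltzmann distribution.}
\end{enumerate}
\emph{In (a) and (b) the probability of failure is at most $\eps$.}

\stmt{Theorem 2} \emph{Given a number $\bar\Delta\ge\Delta$, a deterministic algorithm finds all $N^2$ correlations $\langle s_is_j\rangle$ with absolute error at most $\eps$. It uses $O(N^2)$ arithmetic operations and}
\[
\tO\!\left(N^2\,[1+\kappa+\bar\Delta+\ln(1/\eps)]\right)
\]
\emph{bit operations.}
\medskip

Values of $\lambda$ that can be fixed in advance are derived in Sec.~\ref{sec:app}.

\subsection{Pfaffians and the defect bound}

Each plaquette $v$ carries a Kasteleyn city of four nodes, one for each incident edge. An edge is then an oriented pair of nodes, $e=(a,b)$. Give each node a Grassmann variable $\theta_a$, and let $\theta_S$ be the ordered product over a set $S$. For a skew-symmetric matrix $U$, write
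\begin{equation}
\cG(U)=\exp\Big(\sum_{a<b}U_{ab}\theta_a\theta_b\Big)=\sum_S\Pf(U_S)\,\theta_S ,
\end{equation}
where $U_S$ is a principal submatrix. The city polynomial $c_v$ has all six $U_{ab}=1$ in Kasteleyn's numbering. It contains each even monomial in its four variables with coefficient $\pm1$.

Choose signed weights $t_e=\pm w_e$. The \emph{contraction} of $e=(a,b)$ is the linear map
\begin{equation}
C_e(f_0+\theta_af_a+\theta_bf_b+\theta_a\theta_bf_{ab})=f_0+t_ef_{ab},
\end{equation}
where the four coefficients do not contain $\theta_a$ or $\theta_b$. This is $t_e$ times the integral of $(1+\theta_a\theta_b/t_e)f$ over the two variables. Hence
\begin{equation}
\Phi\equiv\prod_eC_e\prod_vc_v=\Big(\prod_et_e\Big)\Pf K=\sum_{\partial D=\emptyset}\pm t(D).
\end{equation}
The matrix $K$ holds the city matrices and a \emph{link} $K_{ab}=1/t_e$ for each edge, with nodes listed edge by edge.

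Kasteleyn's theorem \cite{Kasteleyn,CCK} states that, with his orientation, the sign of the term $D$ depends only on the parities of $D$ in the two wrapping families. (In Ref.~\cite{TM13} the links are $t_e$ and the dimers cover $D$. Here they cover the complement of $D$, which also has no defects and whose parities differ by constants.) The empty set has sign $+$, and so every wall has sign $+$.

Let $\Av$ denote the average over the four choices of one overall sign for each wrapping family. This average keeps only the walls. Let $\Phi^\gamma$ be $\Phi$ with $t_e$ negated each time that a path $\gamma$ from spin $i$ to spin $j$ crosses $e$. Starting from $t=w$, we have
\begin{equation}\label{eq:Av}
Z=\Av\Phi,\qquad Z\langle s_is_j\rangle=\Av\Phi^\gamma .
\end{equation}

Minors of $K$ are known to be correlators of spin and disorder operators \cite{KadanoffCeva,CCK}. We need only the following inequality form of that fact. Let $X(S)$ be the set of plaquettes holding an odd number of nodes of $S$. A border node of $A$ is a node in $A$ that belongs to a border edge.

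\stmt{Lemma 1} \emph{For any signs of the $t_e$:}

\emph{(i) The contraction of $\theta_S\prod_vc_v$ over all edges has magnitude at most $Z_*(X(S))$.}

\emph{(ii) Let $O$ be a set of border nodes of $A$, and $S$ a set of its other nodes. In the contraction of $\theta_S\prod_{v\in A}c_v$ over $\cE(A)$, the coefficient of $\theta_O$ has magnitude at most $Z_A(X(S\cup O))$.}

\emph{(iii) Suppose in (ii) that $S=\emptyset$, that $t=w$ on $\cE(A)$, and that $O$ is the set of border nodes used by some wall. Then all terms have the same sign and equality holds.}

\emph{Proof.} Expand the contractions as a sum over edge sets $D$. In the term $D$, the cities must supply the nodes of $D$ and of $O$, except those in $S$. A city supplies any even set with coefficient $\pm1$, and no odd set. The term therefore vanishes unless $\partial D=X(S\cup O)$, and its magnitude is at most $w(D)$. This gives (i), where $O=\emptyset$, and (ii). For (iii), keep the given wall fixed outside $\cE(A)$. Every $D\subseteq\cE(A)$ with $\partial D=X(O)$ completes it to a wall. The sign $+$ of that wall is the sign of the term times a factor independent of $D$. $\square$
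\medskip

This lemma controls arbitrary perturbations of $K$, including dense ones. With $C$ a large constant, set
\begin{equation}
\delta=\Big(\frac{\eps}{CN}\Big)^2,\qquad \eta=\frac{\delta\,e^{-3\lambda}}{16N^2}.
\end{equation}
Adding to $K$ a skew-symmetric matrix $E$ with $|E_{ab}|\le\eta$ multiplies the integrand by $\prod_{a<b}(1+E_{ab}\theta_a\theta_b)$. There are at most $8N^2$ factors. A term that uses $j\ge1$ of them has $|X(S)|\le2j$, so it contributes at most $(\eta e^{3\lambda})^jZ$. Thus, for any signs,
\begin{equation}\label{eq:perturb}
\frac{|\Phi_{K+E}-\Phi_K|}{Z}\le(1+\eta e^{3\lambda})^{8N^2}-1\le\delta .
\end{equation}
This holds even when $K$ is singular.

\section{Cluster matrices and their precision}\label{sec:cluster}

Here we prove parts (a) and (b) of Theorem 1. In outline:
\begin{enumerate}
\item An up sweep computes the cluster matrices. Lemma 1 bounds every inverse that it uses.
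\item Closing the torus, or negating weights along a path, can make a matrix singular. At these steps we add a random perturbation. It is harmless by Eq.~(\ref{eq:perturb}), yet large enough to bound the inverse.
\item Each matrix is reached through only $O(\ln N)$ nested matrix operations, so that rounding errors have little chance to grow.
\end{enumerate}
Call a matrix \emph{moderate} if its norm is $e^{O(\nu)}$. Call an error or a probability \emph{negligible} if it can be made smaller than $e^{-c\nu}$, for any fixed $c$, by enlarging constants. A polynomial number of negligible quantities has a negligible sum.

\subsection{Block operations}\label{sec:block}

The following is a skew-symmetric version of a familiar estimate from smoothed analysis \cite{SST}.

\stmt{Lemma 2} \emph{Let $H$ be a random skew-symmetric matrix that is almost surely invertible. Suppose that, given all its other entries above the diagonal, $H_{ab}$ has density at most $1/(2\xi)$. Then $|(H^{-1})_{ab}|>R$ with probability at most $1/(\xi R)$.}

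\emph{Proof.} We have $\Pf H=\alpha+\alpha'H_{ab}$, with $\alpha,\alpha'$ depending on the other entries, and $|(H^{-1})_{ab}|=|\alpha'/\Pf H|$. This exceeds $R$ only for $H_{ab}$ in an interval of length $2/R$. $\square$
\medskip

A \emph{random perturbation} on a set $Y$ of nodes will mean a skew-symmetric matrix supported on $Y\times Y$, with independent entries uniform in $[-\eta/N,\eta/N]$. Since $\eta=e^{-O(\nu)}$, it makes the $Y\times Y$ block of the inverse moderate, except with negligible probability. The algorithm generates only the leading bits of these entries.

A \emph{block operation} is a matrix sum, product, or inverse. For order $m$ and $p$-bit entries, a product costs $\tO(m^\omega p)$ bit operations. So does an inverse with error $2^{-p}$, when the matrix and its inverse have norm at most $2^p$. This is the logarithmic stability of fast inversion proved by Demmel, Dumitriu, and Holtz \cite{DDH}.

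If the exact inputs and output of a block operation are moderate, it enlarges small errors by a factor $e^{O(\nu)}$. For inverses this follows from $H'^{-1}-H^{-1}=H'^{-1}(H-H')H^{-1}$. Therefore \emph{$p=O(\nu\ln N)$ bits give negligible errors in any calculation with moderate matrices in which block operations are nested to depth $O(\ln N)$.} If a number overflows, the algorithm stops and reports failure, so the time bounds always hold.

We also need $\Pf H$, including its sign, when $H$ and $H^{-1}$ are moderate. Add independent uniform noise of size $e^{-c\nu}$ to the entries, with $c$ large. This changes $\Pf H$ by a negligible relative amount. By Lemma 2, all leading principal submatrices of even order now have moderate inverses. Split the matrix into two parts of nearly equal even order and apply recursively
\begin{equation}
\Pf H=\Pf H_{11}\,\Pf(H_{22}-H_{21}H_{11}^{-1}H_{12}).
\end{equation}
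Each matrix in this recursion is the Schur complement of one leading submatrix in a larger one. It is therefore moderate. Its inverse is a block of the inverse of the larger submatrix, and is moderate too. We obtain $\Pf H$ with negligible relative error and failure probability, in $\tO(m^\omega\nu)$ bit operations. Scalar factors such as this are kept in floating point.

\subsection{Up sweep stage}

With $t=w$, contracting a rectangle gives a polynomial in its border nodes,
\begin{equation}\label{eq:fA}
f_A=\prod_{e\in\cE(A)}C_e\prod_{v\in A}c_v=Z_A\,\cG(U_A).
\end{equation}
The constant term is $Z_A>0$ by Lemma 1(iii). To compute the cluster matrix $U_A$, collect the cluster matrices of the children $A'$ and the links of $W=W(A)$ into one matrix $M$. Label the nodes of the separator by $W$ and the border nodes by $\partial$. Gaussian integration gives
\begin{align}
U_A&=M_{\partial\partial}-M_{\partial W}M_{WW}^{-1}M_{W\partial},\\
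Z_A&=w(W)\,\Pf M_{WW}\prod_{A'}Z_{A'} .
\end{align}
Up to sign, the entries of $Z_AU_A$ are the coefficients in Lemma 1(ii) with $|O|=2$ and $S=\emptyset$. The entries of $Z_AM_{WW}^{-1}$ are those with $|S|=2$ and $O=\emptyset$. All entries of $U_A$ and $M_{WW}^{-1}$ are thus at most $e^{3\lambda}$ in magnitude. Section~\ref{sec:block} applies, and the cost is
\begin{equation}\label{eq:cost}
\sum_k4^k\,\tO(\ell_k^\omega\nu)=\tO(N^{\omega/2}\nu).
\end{equation}

To close the torus, let $M_*$ be $U_{A_0}$ plus the links of $W_*$ plus a random perturbation. Its inverse is moderate by Lemma 2. For each of the four sign choices we evaluate $Z_{A_0}t(W_*)\Pf M_*$. This is within $\delta Z$ of $\Phi$ by Eq.~(\ref{eq:perturb}). Its magnitude is at most $(e^\lambda+\delta)Z$, so negligible relative errors remain negligible after the cancellations in Eq.~(\ref{eq:Av}). This proves Theorem 1(a).

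\subsection{Down sweep stage}\label{sec:down}

Call the spin at the lower left corner of a rectangle its \emph{anchor}. Every spin is the anchor of one plaquette. The anchor of a child of $A$ is reached from that of $A$ by moving right and then up. This path crosses only border edges of $A$ and edges of $W(A)$. Concatenating such paths gives a path $\gamma_A$ from the anchor of $A_0$ to that of $A$.

For two rectangles $A,B$ at level $k$, possibly equal, the paths $\gamma_A$ and $\gamma_B$ together join their anchors. They cross no edge in $\cE$ of any rectangle at level $k$. Let $K_{AB}$ be $K$ with the weights negated along these paths, plus the random perturbations introduced at the ancestors of the pair. Let $Y$ contain both nodes of every border edge of $A$ or $B$. For each of the four wrapping signs we store $\Pf K_{AB}$ and the block $G_{YY}$ of $G=K_{AB}^{-1}$. At the root this block is $M_*^{-1}$.

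To descend to a pair of children, put $W=W(A)\cup W(B)$, and let $Y'$ be $Y$ together with the nodes of $W$. No sign change or perturbation has touched $\cE(A)$ or $\cE(B)$. After the interiors of the children are eliminated, the rows of $K_{AB}$ indexed by $W$ are therefore those of the up sweep matrices $M$. These rows of $K_{AB}G=I$ extend $G$ to $Y'$:
\begin{equation}
\begin{split}
G_{WY}&=-M_{WW}^{-1}M_{WY}G_{YY},\\
G_{WW}&=M_{WW}^{-1}-M_{WW}^{-1}M_{WY}G_{YW}.
\end{split}
\end{equation}
The matrix $K'$ of the children is $K_{AB}+\Gamma$. Here $\Gamma$ is supported on $Y'$ and consists of the new sign changes and a fresh random perturbation on $Y'$. With all blocks restricted to $Y'$, its inverse $G'$ and its Pfaffian obey
\begin{align}
G'&=(I+G\Gamma)^{-1}G,\\
\frac{\Pf K'}{\Pf K_{AB}}&=(-1)^{|Y'|/2}\Pf\begin{pmatrix}\Gamma&I\\-I&G\end{pmatrix}.\label{eq:ratio}
\end{align}
Indeed, both sides of Eq.~(\ref{eq:ratio}) are polynomials in $\Gamma$ that square to $\det(I+G\Gamma)$ and equal 1 at $\Gamma=0$.

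The matrix $K'$ is almost surely invertible. To see this, regard $\Pf K'$ as a polynomial in the perturbed entries. Consider the coefficient of the product of all perturbed links. It is the Pfaffian with those edges removed, which up to nonzero factors is a product of positive sums $Z_{A''}$ over rectangles. Lemma 2 now shows that $G'$ is moderate. So is $(I+G\Gamma)^{-1}=I-G'\Gamma$, and so is the inverse of the block matrix in Eq.~(\ref{eq:ratio}). One descent therefore costs $\tO(\ell_k^\omega\nu)$.

Fewer than $N$ perturbations accumulate along any branch, so their sum has entries at most $\eta$. At a pair of plaquettes, Eqs.~(\ref{eq:Av}) and (\ref{eq:perturb}) give the correlation of the anchors with error $O(\delta)$.

We visit only the ancestors of the requested pairs. If one spin is fixed, there are at most $4^k$ of these at level $k$. For corner pairs there are $O(4^k)$: rectangles above level $k$ have $O(4^k)$ corner pairs in all, and the other corner pairs have ancestors within a bounded number of rectangles of each other. Equation~(\ref{eq:cost}) then proves Theorem 1(b).

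\section{Sampling}

As in Refs.~\cite{Wilson,TM13}, a wall is drawn one separator at a time. The first stage decides the edges of $W_*$. Later stages decide the sets $W(A)$, level by level.

The difficulty is that the boundary conditions produced by earlier stages can have a defect free energy much larger than $\Lambda$. We show that such boundary conditions are rarely produced. The analysis follows an \emph{ideal sampler}, which declares $e$ empty when an independent uniform number $r_e$ is less than the true conditional probability of that outcome.

\subsection{Domain wall probabilities}\label{sec:prob}

At the stage $W=W(A)$, let $O$ be the set of border nodes of $A$ whose edges are occupied. Let $U$ be the direct sum of the cluster matrices of the children, restricted to $O$ and the nodes of $W$. At the first stage take $W=W_*$, $O=\emptyset$, and $U=U_{A_0}$. For $x\subseteq W$, let $T(x)$ list $O$ and then the nodes of $x$, edge by edge. Define
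\begin{equation}
q_U(x)=\Av\,t(x)\Pf U_{T(x)},\qquad q=\sum_xq_U(x).
\end{equation}
The average matters only at the first stage. By Eq.~(\ref{eq:Av}) and Lemma 1(iii), $q_U(x)/q$ is the conditional probability that $x$ is the occupied subset of $W$.

The algorithm uses $V=U+E$, where $E$ is a fresh random perturbation. For a sequence $y$ of decisions on the first few edges of $W$, let $q_U(y)$ be the sum of $q_U(x)$ over the $x$ that extend $y$. Define $q_V(y)$ likewise, and put
\begin{equation}
d(y)=\sum_{x\ \mathrm{extends}\ y}\frac{w(x)\,|\Pf V_{T(x)}-\Pf U_{T(x)}|}{|q_U(y)|}.
\end{equation}
We claim that, at any given step of the ideal sampler,
\begin{equation}\label{eq:d}
\mathbb E\,d(y)\le\delta .
\end{equation}

Given the earlier stages, $y$ has probability $q_U(y)/q$. It is therefore enough to treat the empty sequence. Expand $\cG(V)=\cG(E)\cG(U)$ as before. A term with $j$ factors of $E$, on the node set $S$, contributes at most
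\begin{equation}\label{eq:cond}
\eta^j\!\!\sum_{x:\,S\subseteq T(x)}\!\!\frac{w(x)|\Pf U_{T(x)\setminus S}|}{|q|}
\le\eta^j\,\frac{Z_A(X(O)\oplus X(S))}{Z_A(X(O))},
\end{equation}
where $\oplus$ is the symmetric difference. Here we applied Lemma 1(ii) to each child and used $|q|\prod_{A'}Z_{A'}=Z_A(X(O))$.

Now average over $O$. The part $D'$ of the ideal wall outside $\cE(A)$ has probability $w(D')Z_A(X(O))/Z$, and $\partial D'=X(O)$. The denominator in Eq.~(\ref{eq:cond}) cancels, and the mean of the last ratio is
\begin{equation}
\sum_{D'}\frac{w(D')\,Z_A(X(O)\oplus X(S))}{Z}\le\frac{Z_*(X(S))}{Z}\le e^{3\lambda j}.
\end{equation}
At the first stage $qZ_{A_0}=Z$, and Lemma 1(ii) gives the bound $Z_*(X(S))/Z$ directly. Summing as in Eq.~(\ref{eq:perturb}) proves Eq.~(\ref{eq:d}).

By Markov's inequality, $d(y)\le\sqrt\delta$ at all $2N$ steps, except with probability $2N\sqrt\delta$. The conditional probabilities formed from $q_V$ are then within $4\sqrt\delta$ of the true ones.

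We must also control the cancellation among the four terms of $\Av$. At the first stage, the sum of $w(x)|\Pf U_{T(x)}|/|q_U(y)|$ over the extensions of $y$ has mean at most $Z_*(\emptyset)/Z\le e^\lambda$. So, apart from a further negligible probability, each of the four terms of $q_V(y)$ is at most $e^{O(\nu)}|q_V(y)|$.

\subsection{Updating the inverse}

Fix a choice of wrapping signs. Form $M_y$ from $V$ by adding the links of the undecided edges and deleting the nodes of the empty edges. The corresponding term of $q_V(y)$ is $\Pf M_y$ times the product of $t_e$ over the occupied and undecided edges. Let $G=M_y^{-1}$. Declaring the next edge $e=(a,b)$ empty multiplies this term by $\pi=G_{ba}/t_e$. Declaring it occupied multiplies the term by $1-\pi$.

The ideal wall is independent of $E$. By Lemma 2, all the inverses $M_y^{-1}$ along the ideal sequence are moderate, except with negligible probability.

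Suppose that several more edges, with node set $F$, are decided. An occupied edge loses its link, and an empty edge loses its nodes. Let $\Xi$ be block diagonal on $F$, containing the inverse of the $2\times2$ link matrix for each occupied edge and zero for each empty edge. The Woodbury identity, followed by the formula for the inverse of a principal submatrix, gives the new inverse padded with zeros:
\begin{equation}\label{eq:update}
G'=G-G_{\cdot F}H^{-1}G_{F\cdot},\qquad H=G_{FF}-\Xi .
\end{equation}
Multiplying on both sides by $M_y$ shows that
\begin{equation}
H^{-1}=[M_y(G-G')M_y]_{FF},
\end{equation}
so $H^{-1}$ is moderate. For a single edge, the factor $\pi$ or $1-\pi$ that is actually used equals $\pm H_{ba}/t_e$. Its magnitude is thus at least $e^{-O(\nu)}$, and it is obtained with negligible relative error.

\subsection{Outline and accuracy of the sampler}

The updates are grouped so that fast multiplication can be used, as in Ref.~\cite{MuchaSankowski}. After one up sweep, each stage proceeds as follows.
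\begin{enumerate}
\item Draw $E$ and invert $M_y$ for the empty sequence $y$. At the first stage do this for all four signs, and compute the four Pfaffians.
\item To decide a list of two or more edges, given $G$ on their nodes, decide the first half recursively. Update the block of the second half by Eq.~(\ref{eq:update}), and then decide the second half recursively.
\item To decide one edge, compare $r_e$ with the conditional probability formed from $q_V$. At later stages this is just $\pi$. At the first stage it is the mean of the four values of $\pi$, weighted by the four terms of $q_V(y)$, which are then updated.
\end{enumerate}
The resulting wall and one random sign determine the spins.

A stage with matrices of order $m$ costs $\tO(m^\omega\nu)$ and has depth $O(\ln m)$. The total cost is again Eq.~(\ref{eq:cost}).

Run the algorithm and the ideal sampler with the same $r_e$. Outside the exceptional events above, and up to the first disagreement, each computed probability is within $5\sqrt\delta$ of the true one. A first disagreement therefore requires some $r_e$ to lie within $O(\sqrt\delta)$ of its ideal threshold. The outputs differ with probability $O(N\sqrt\delta)$, which is at most $\eps$ for $C$ large. This completes the proof of Theorem 1.

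\section{Correlations between all pairs}\label{sec:all}

Running the down sweep over all pairs would already take only $O(N^2)$ operations, but on words of length about $\nu$. Most of these operations occur at small rectangles. We now show that the exterior of two rectangles of size $\ell$ needs only about $\ell$ bits, however large $\Lambda$ may be.

There are two obstacles. An exterior with negated weights may have no cluster matrix, since its constant term can vanish. Also, the exterior of two distant rectangles contains terms in which an odd number of wall segments enters each one. These terms do not contribute to the answer, but they can be exponentially larger than those that do.

\subsection{The exterior of two rectangles}

Let $\|f\|$ be the sum of the magnitudes of the coefficients of $f$. Then $\|fg\|\le\|f\|\,\|g\|$ and $\|C_ef\|\le e^{2\kappa}\|f\|$. Put
\begin{equation}
\tau_k=\ell_k(\kappa+\ln2\ell_k),\qquad\text{so that}\quad\sum_{j\ge k}\tau_j=O(\tau_k).
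\end{equation}

Fix the wrapping signs. For a pair $A,B$ at level $k$, negate the weights along $\gamma_A$ and $\gamma_B$ as in Sec.~\ref{sec:down}. Let $h_{AB}$ be the product of the cities outside $A\cup B$, contracted over all edges with both ends outside. It has $O(\ell_k)$ variables, one for each edge leading into $A\cup B$. At the root, $h=1$.

For children $A',B'$, call the remaining children of $A$ and $B$ the siblings. We obtain $h_{A'B'}$ by multiplying $h_{AB}$ by the polynomials $f$ of the siblings and contracting $O(\ell_k)$ edges. The new sign changes affect only edges that have not yet been contracted. At the last level, one more such step absorbs the one or two remaining cities and gives $\Phi^\gamma$.

Call the pair \emph{separated} if $A\ne B$ and no edge joins them. The variables then form two groups, those in or leading into $A$ and those in or leading into $B$. The children are again separated. Each sibling polynomial is even and lies in one group, and each contracted edge lies in one group. The parity of each group is therefore conserved.

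For a separated pair, let $\cP$ keep the monomials that are even in both groups. For other pairs let $\cP$ be the identity. In either case, $\cP h_{A'B'}$ depends on $h_{AB}$ only through $\cP h_{AB}$.

The natural scale of $h_{AB}$ is $n_{AB}=Z/(Z_AZ_B)$, or $Z/Z_A$ if $A=B$. The scale of the final answer is $Z$. Since $Z_A$ is at least the product of the $Z_{A'}$ over its children,
\begin{equation}\label{eq:scale}
n_{AB}\prod_{\mathrm{siblings}\ A''}Z_{A''}\le n_{A'B'} .
\end{equation}

\stmt{Lemma 3} \emph{At level $k$,}
\begin{equation}
\|f_A\|\le e^{O(\tau_k)}Z_A,\qquad \|\cP h_{AB}\|\le e^{\Delta+O(\tau_k)}n_{AB}.
\end{equation}

\emph{Proof.} There are $2^{O(\ell_k)}$ coefficients, so it suffices to bound each one. Any even set $X$ of plaquettes on the perimeter of $A$ equals $\partial D_0$ for a set $D_0$ of $O(\ell_k)$ edges along that perimeter. The map $D\mapsto D\oplus D_0$ gives $Z_A(X)\le e^{2\kappa|D_0|}Z_A$. With Lemma 1(ii) this proves the first bound.

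As in Lemma 1, the coefficient of $\theta_S$ in $\cP h_{AB}$ is at most the total weight of the exterior edge sets $D$ with $\partial D=X(S)$. Add to $D$ the edges of the nodes in $S$. This moves the defects to the perimeters of $A$ and $B$. They can be removed by a fixed set $D_0$ of $O(\ell_k)$ edges within $A\cup B$, because either each perimeter has an even number of them or an edge joins the two perimeters. Now add, modulo 2, arbitrary subsets of $\cE(A)$ and $\cE(B)$ without defects. The resulting sets are distinct and have no defects. Their weights factorize up to $e^{O(\kappa\ell_k)}$. Hence the coefficient times $Z_AZ_B$, or times $Z_A$ if $A=B$, is at most $e^{O(\kappa\ell_k)}Z_*(\emptyset)$. $\square$

\subsection{Elimination with a moving reference}

Let $\chi_a=\theta_a+\partial/\partial\theta_a$, and let $\chi_S$ be the ordered product over $S$. It permutes the monomials up to sign, sending $\theta_T$ to $\pm\theta_{S\oplus T}$. We store polynomials in the form
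\begin{equation}\label{eq:chart}
f=z\,\chi_S\,\cG(U),
\end{equation}
and call $S$ the reference. The stored numbers are read off from the coefficients $f_T$ of $f$:
\begin{equation}\label{eq:read}
z=\pm f_S,\qquad U_{ab}=\pm f_{S\oplus\{a,b\}}/f_S,
\end{equation}
with signs given by the ordering of the variables.

The nonzero polynomials of this form are the pure spinors. We use two standard facts \cite{Chevalley}. A linear combination of the $\theta_a$ and $\partial/\partial\theta_a$ maps a pure spinor to a pure spinor or to zero. A pure spinor with nonzero constant term equals $z\cG(U)$. It follows that any $S$ with $f_S\ne0$ can serve as the reference.

Call the representation \emph{balanced} if all $|U_{ab}|\le2$. A product of balanced representations on disjoint variables is balanced. Contraction of such polynomials is familiar from matchgate networks \cite{Bravyi}, and bounding entries by a change of reference is known for Lagrangian subspaces \cite{MP}. What we need in addition is an error bound for each parity separately.

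\stmt{Lemma 4} \emph{Let $f$ be even and balanced, with $m\ge2$ variables, and let $p\ge Cm\ln m$. A balanced representation of its contraction over any set of edges can be found in $O(m^3\ln m)$ operations on floating point numbers of $O(p)$ bits, with error at most}
\begin{equation}
2^{-p}e^{O(m(\kappa+\ln m))}\|f\| .
\end{equation}
\emph{If the variables form two groups and no contracted edge joins them, the same bound holds with $\cP$ applied to both the error and $f$.}

\emph{Proof.} We first ignore rounding, and follow the quantity $\rho=\|\cG(U)\|=\|f\|/|z|\ge1$. Initially $\rho\le(2m)^m$. To contract $e=(a,b)$, write
\[
\cG(U)=[1+\theta_au+\theta_bv+\theta_a\theta_b(U_{ab}-uv)]\,\cG(U_0),
\]
where the linear forms $u,v$ and the submatrix $U_0$ involve the other variables. The operators $\chi_a$ and $\chi_b$ permute the four terms up to sign. Hence
\[
C_ef=z\,\chi_{S\setminus\{a,b\}}\,g\,\cG(U_0),
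\]
where $g$ is either a linear form or $\alpha+\alpha'uv$. If $g=0$ the result is zero. Otherwise it is a pure spinor, since $g$ is a linear form, a product of two, or $\alpha\exp(\alpha'uv/\alpha)$.

Choose the new reference from the largest coefficient of degree at most two in $g\,\cG(U_0)$. If $g_*$ is the largest magnitude of a coefficient of $g$, the chosen coefficient is at least $g_*/3$. This is clear if $g$ is linear or $|\alpha|\ge g_*/3$. In the remaining case some quadratic coefficient is at least $g_*-2|\alpha|$. Since $\|g\|\le m^2g_*$ and $\|\cG(U_0)\|\le\rho$, this step multiplies $\rho$ by $O(m^2)$.

Next restore balance. While some $|U_{ab}|>2$, change the reference to $S\oplus\{a,b\}$. This pivot multiplies $|z|$ by $|U_{ab}|$, and so at least halves $\rho$. There are at most $m/2$ contractions. Thus $\rho\le e^{O(m\ln m)}$ throughout, and there are $O(m\ln m)$ pivots in all. In both kinds of step, Eq.~(\ref{eq:read}) uses only coefficients of degree at most four of $g\,\cG(U_0)$ or $\cG(U)$. Each is a sum of boundedly many products of stored numbers, so a step takes $O(m^2)$ operations.

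Such a sum can be found with \emph{relative} error $O(2^{-p})$. Form the products exactly. Then repeatedly replace the two terms of largest magnitude by their exact sum, stopping when one term exceeds all others by a factor $2^p$. Thus each step is an exact operation on the stored polynomial, followed by relative errors $\zeta=O(2^{-p})$ in $z$ and in the entries of $U$.

An error $\delta U$ multiplies $\cG(U)$ by $\cG(\delta U)$. Split
\[
\cG(U)=F_0+F_1,\qquad \cG(\delta U)-1=R_0+R_1
\]
into parts that are even and odd in the first group. The entries of $U$ are coefficients of $\cG(U)$, and those joining the two groups are coefficients of $F_1$. Every term of $R_1$ contains the error of such a joining entry. As $\zeta\rho$ is small,
\[
\|R_0\|=O(\zeta\rho),\qquad\|R_1\|=O(\zeta\|F_1\|).
\]
The change in $F_1$ is $R_0F_1+R_1F_0$, of norm $O(\zeta\rho)\|F_1\|$. The change in $F_0$ has norm $O(\zeta\rho^2)$, and $\|F_0\|\ge1$. Each part therefore has relative error $O(\zeta\rho^2)$, however unequal the two parts are. The operator $\chi_S$ at most exchanges their parities.

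For $C$ large these errors are too small to affect the bounds on $\rho$ and on the number of pivots. Contractions preserve the parities and enlarge norms by at most $e^{2\kappa}$ each. Rounding $t_e$ to $p$ bits changes $C_e$ by an operator of norm $O(2^{-p}e^{2\kappa})$ that also preserves the parities. Summing over the steps proves the lemma. $\square$

\subsection{Precision at each scale}

With $C$ a large constant, use
\begin{equation}
p_k=\left\lceil C\,[\tau_k+\bar\Delta+\ln(N/\eps)]\right\rceil
\end{equation}
bits in the steps that leave level $k$.

First compute every $f_A$ by Lemma 4, using $2p_0$ bits. Measured in units of $Z_A$, errors grow by $e^{O(\tau_k)}$ at level $k$, by Lemma 3. They end below $e^{O(\tau_0)}2^{-2p_0}\le2^{-p_0}$. Round the polynomials at level $k+1$ to $p_k$ bits. Their errors are even polynomials, and so conserve the group parities.

Then compute $h_{AB}$ for all pairs, from the root down. Let $\eps_k$ be the largest error in $\cP h_{AB}$ at level $k$, in units of $n_{AB}$. Equation~(\ref{eq:scale}) and Lemmas 3 and 4 give
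\begin{equation}
\eps_{k+1}\le e^{O(\tau_k)}\left(\eps_k+e^{\Delta}2^{-p_k}\right),\qquad \eps_0=0,
\end{equation}
with constants independent of $C$. An error made at level $k$ is enlarged only by the levels below it. The final error in $\Phi^\gamma/Z$ is therefore at most
\begin{equation}
\sum_ke^{\Delta+O(\tau_k)}2^{-p_k}\le\eps/10 .
\end{equation}

To keep the floating point exponents short, set to zero any entry of $U$ smaller than $2^{-2p_0}$. Each time, this changes $f$ by $O(m^22^{-2p_0})\|f\|$. Even without $\cP$, all norms are at most $e^{O(\tau_0)}$ in the above units, and so is the total enlargement of an error. The extra error is thus below $\eps/10$, and the exponents have $O(\ln(Np_0))$ bits. Equation~(\ref{eq:Av}) now gives every correlation within $\eps$, with $Z$ taken from a pair $A=B$.

There are at most $16^k=O(N^2/\ell_k^4)$ pairs at level $k$. The number of operations is
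\begin{equation}
\sum_kO\!\left(\frac{N^2}{\ell_k^4}\,\ell_k^3\ln2\ell_k\right)=O(N^2).
\end{equation}
Multiplying the term $k$ by $\tO(p_k)$ gives the bit cost in Theorem 2, since the factor $\ell_k$ in $p_k$ cancels the remaining $1/\ell_k$. The up sweep takes $O(N^{3/2}\ln N)$ operations on $O(p_0)$ bits, which is within both bounds. This proves Theorem 2.

\section{Application and running times}\label{sec:app}

It remains to bound $\Lambda$. The arguments here are adaptations of standard estimates for the free energy change on reversing a set of couplings.

Let $\cD$ be either the group of subsets of $\cE(A)$ without defects or the group of walls. A nonzero $Z_A(X)$ is a sum over one coset $D_0\oplus\cD$, and a nonzero $Z_*(X)$ is a sum over four. Joining the defects in pairs, and adding at most two loops around the torus, gives a representative with
\begin{equation}
|D_0|\le2L(1+|X|).
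\end{equation}
Let $J^D$ denote the couplings with the signs on $D$ reversed. The ratio of the coset sum to the sum over $\cD$ is
\begin{equation}
r=\frac{\Omega(J^{D_0})}{\Omega(J)},\qquad \Omega(J)=\sum_{D\in\cD}e^{\beta\sum_eJ^D_e},
\end{equation}
and $|\partial\ln\Omega/\partial J_e|\le\beta$.

\emph{Arbitrary couplings.} We have $\ln r\le2\kappa|D_0|$, so
\begin{equation}
\Lambda\le4\kappa L+\ln4 .
\end{equation}

\emph{Spin glasses.} Let the couplings be independent. Suppose that they are all centered Gaussians of variance at most 1, or all symmetric with $|J_e|\le1$. We follow the reasoning behind the Aizenman-Fisher and Newman-Stein bound on interface free energies \cite{Stein,CGG}. Fix the couplings outside $D_0$. Then $\ln r$ is odd in the remaining couplings, so it has mean zero, and each partial derivative is at most $2\beta$ in magnitude. Gaussian concentration or the bounded difference inequality \cite{BLM} gives
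\begin{equation}
\mathbb P(\ln r>s)\le\exp\!\left(-\frac{s^2}{8\beta^2|D_0|}\right).
\end{equation}
Take $y\ge2N$ and $s=4\beta(1+|X|)\sqrt{L\ln y}$. The probability is then at most $y^{-1-|X|}$. There are $O(N)$ rectangles and at most $N^n$ sets $X$ of size $n$. A union bound shows that
\begin{equation}
\Lambda\le4\beta\sqrt{L\ln y}+\ln4
\end{equation}
for all but a fraction $O(N/y)$ of samples. We may take $y$ to be any fixed power of $N$ greater than the first. Outside a similar fraction, $\kappa=O(\beta\sqrt{\ln y})$.

\emph{Nishimori line.} Let the couplings be independent, with $P(-J)=e^{-2\beta J}P(J)$. Their joint law is $e^{\beta\sum_eJ_e}dP_0$, where $P_0$ is invariant under all sign changes. The ratio $r$ is invariant under $J\mapsto J^D$ for $D\in\cD$. Averaging over these gauge transformations \cite{Nishimori} gives
\[
\mathbb E\,r=\frac1{|\cD|}\int\Omega(J^{D_0})\,dP_0=\frac1{|\cD|}\int\Omega(J)\,dP_0=1 .
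\]
So $r>y^{1+|X|}$ has probability at most $y^{-1-|X|}$. The same union bound gives $\Lambda\le\ln4y$ outside a fraction $O(N/y)$ of samples.

\emph{Ferromagnets.} Up to the factor $\prod_e\cosh\beta J_e$, $\Omega$ is a polynomial in the $\tanh\beta J_e$. Its coefficients are character sums over $\cD$, equal to $0$ or $|\cD|$. If all $J_e\ge0$, then $r\le1$ and $\Lambda\le\ln4$.

Table~\ref{table} collects the resulting costs. For the spin glass the exponent is below $3/2$ whenever $\omega<5/2$. The number of \emph{bit} operations is then asymptotically smaller than the number of multiple precision operations in Ref.~\cite{TM13}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Exponent & $\omega=3$ & $\omega\to9/4$\\
\hline
Exact arithmetic \cite{Yuster} & $\omega/2+1$ & $5/2$ & $17/8$\\
Arbitrary couplings & $\omega/2+1/2$ & $2$ & $13/8$\\
Spin glass & $\omega/2+1/4$ & $7/4$ & $11/8$\\
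Ferromagnet, Nishimori & $\omega/2$ & $3/2$ & $9/8$
\end{tabular}
\end{ruledtabular}
\caption{Exponent of $N$ in the number of bit operations. The last three rows follow from Theorem 1 at fixed temperature, when $\kappa$ and $\ln(1/\eps)$ are at most powers of $\ln N$. For the random ensembles they hold outside an inverse polynomial fraction of samples.}
\label{table}
\end{table}

Under the same assumptions, Theorem 2 gives all correlations, and hence the spin glass susceptibility $N^{-1}\sum_{ij}\langle s_is_j\rangle^2$, in $\tO(N^2)$ bit operations for every sample with free boundaries. Since $\Delta\le\Lambda$, this also holds on the torus for ferromagnets and on the Nishimori line.

\section{Future work}

For the spin glass on the torus, Theorem 2 still takes $O(N^2)$ arithmetic operations, but the bound on $\Delta$ proved here gives only $\tO(N^{9/4})$ bit operations. More generally, the estimate $\Lambda=\tO(\beta\sqrt L)$ uses only the symmetry of the disorder and concentration. The slow growth of the required precision reported in Ref.~\cite{TM09} suggests that it is far from sharp. A bound on $\Lambda$ by a power of $\ln N$, which we have not proved, would give $\tO(N^{\omega/2})$ for sampling and $\tO(N^2)$ for all correlations on the torus, with no change in the algorithms. The method of Sec.~\ref{sec:all} uses no fast matrix multiplication, and it would be natural to implement it first.

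\end{document}
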